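\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{{X^\alpha}}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\jn}{\langle\nabla\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
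\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\br}{\mathbf r}
\newcommand{\bU}{\mathbf U}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bphi}{\boldsymbol\phi}

\begin{document}

\title[Exponential ergodicity for SDNLW on $\T^2$]{On the exponential ergodicity of 2 dimensional stochastic wave equations with rough noise and polynomial nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L15, 37A25, 60H15}
\keywords{stochastic nonlinear wave equation; invariant measure; exponential mixing; Gaussian isoperimetry}

\begin{abstract}
We consider the damped wave equation on $\T^2$ with a defocusing polynomial nonlinearity, forced by space-time white noise smoothed by $s>0$ derivatives. For cubic and quintic nonlinearities and every $s>0$, we prove that there is exactly one invariant measure, and that the law of the solution with any finite energy initial datum converges to it exponentially fast. The same holds in every degree when $s\ge\frac23$. This extends the unique ergodicity theorem of Forlano and Tolomeo beyond the cubic case. For their equation, it gives the exponential rate that they predicted, for every initial datum in their state space.
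\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $s>0$, and let $p$ be a real polynomial of odd degree $k\ge3$ with positive leading coefficient. We study the equation
\begin{equation}\label{SDNLW}
\partial_t^2u+\partial_tu+u-\Delta u+p(u)=\sqrt2\,\jn^{-s}\xi,\qquad (t,x)\in\R_+\times\T^2,
\end{equation}
where $\xi$ is space-time white noise and $\jn=(\frac34-\Delta)^{1/2}$. Fix $0<\alpha<s\wedge\frac1k$. Then \eqref{SDNLW} has a local flow $\Phi_t(\cdot,\xi)$ on the Banach space $\X$ of Forlano and Tolomeo \cite{FT}. This space is recalled in Section 2, and it contains $\HH^1=H^1\times L^2$.

We write $\mathcal P_t^*\mu$ for the law at time $t$ of the solution with initial law $\mu$, discarding the trajectories that have blown up. A probability measure $\mu$ is invariant if $\mathcal P_t^*\mu=\mu$ for all $t\geq 0$. Let $d$ be the Wasserstein distance with cost $1\wedge\|\bx-\bx'\|_\X$, and set
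\[
s_3=s_5=0,\qquad s_k=\min\Big\{\frac{k-5}{k-1},\ \frac{2(k-3)}{3(k-1)}\Big\}\quad\text{for }k\ge7 .
\]
Thus $s_7=\frac13$, $s_9=\frac12$, and $s_k<\frac23$ for all $k$. Our main result is the following.

\begin{theorem}\label{THM:main}
Let $s>s_k$. Then \eqref{SDNLW} has exactly one invariant probability measure $\rho_s$ on $\X$. For $\bu_0\in\HH^1$ the solution is almost surely global, and all its moments in $\X$ are bounded in time. Moreover, there are $C,c>0$, depending only on $p,s,\alpha$, such that
\[
d(\mathcal P_t^*\delta_{\bu_0},\rho_s)\le C(1+\|\bu_0\|_{\HH^1})\,e^{-ct},\qquad \bu_0\in\HH^1,\ t\ge0 .
\]
\end{theorem}

For the equation of \cite{FT}, the initial datum may be rough.

\begin{theorem}\label{THM:cubic}
Let $p(u)=u^3-3\gamma u$ with $\gamma\in\R$, and let $s>0$. There are $C,c>0$ such that
\[
d(\mathcal P_t^*\delta_{\bu_0},\rho_s)\le Ce^{C\|\bu_0\|_\X}e^{-ct},\qquad \bu_0\in\X,\ t\ge0 .
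\]
\end{theorem}

The closest earlier work is \cite{FT}. For $p(u)=u^3-3\gamma u$ and $s>0$, it proves existence and uniqueness of $\rho_s$, and convergence without a rate. Its authors observe that their estimates could give a sub-polynomial rate at best, and they expect the true rate to be exponential. Theorem \ref{THM:cubic} confirms this.

Most other results rely either on finite energy or on a Gibbs measure. For noise of finite energy, which here means $s>1$, invariant measures are studied in \cite{BdP,BOS}. In that class, exponential mixing was proved by Martirosyan \cite{Mar} for subcubic equations in dimension three, and by Liu and Lu \cite{LL} for cubic equations with noise of finite rank. For $s=0$ the renormalised equation preserves a Gibbs measure. Tolomeo \cite{Tol} proved its ergodicity for all defocusing polynomials, and Barashkov, Di Ges\`u and Laarne \cite{BDL} proved exponential $L^2$ convergence in the cubic case. Neither structure is available for $0<s\le1$.

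\begin{remark}
One would like to have Theorem \ref{THM:main} for all $k$ and all $s>0$. We obtain the whole range only for $k=3,5$, and the case $k\ge7$, $s\le s_k$ is left open. For $k\ge5$ we also do not claim that every point of $\X$ gives a global solution. The uniqueness statement nevertheless covers all invariant probability measures on $\X$, with no moment condition.
\end{remark}

\subsection{Long time bounds for the flow}
The main difficulty is to bound solutions uniformly in time. The energy method of \cite{BT,OP}, used in \cite{FT}, stops at the scaling-critical regularity $\frac{k-3}{k-1}$; compare \cite{SX}. To go below it, we describe the relevant features of the solution by one of $e^n$ possible codes. By Gaussian isoperimetry, a Cameron--Martin shift of size $\sqrt n$ makes the noise typical for this code, even though the code depends on the noise. The shift carries little energy, because the forcing is weak at high frequencies.

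We use two codes. The first records the corrections needed to keep an auxiliary solution $U$ close to the true one, and it works for $s>\frac{k-5}{k-1}$. Here the rough part of the solution evolves in the potential generated by $U$, in such a way that its energy cannot increase. The second records the space-time cubes on which the solution is large, and it works for $s>\frac{2(k-3)}{3(k-1)}$. Here the shift removes most of the rough part from those cubes.

Several ingredients come from elsewhere. Evolving a rough Gaussian field in a potential is an idea of \cite{Bri,DNY}. Entropy bounds are combined with Gaussian estimates in \cite{Bou}, and small ball probabilities with isoperimetry in \cite{KL}. Counting the corrections needed to track an unstable system is familiar in control theory \cite{NEMM}, and we choose ours by an $\ell^1$ penalisation, as in \cite{Tib}.

\subsection{Convergence to the invariant measure}
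Our bounds do not provide a Lyapunov function on $\X$. Instead, we show in Section 4 that, outside an event of exponentially small probability, a solution spends most of its time at states whose future growth is controlled. In Section 5 we couple two such states by a Girsanov shift, as in \cite{HMS,BKS,FT}, and repeat the attempt until it succeeds, as in \cite{KS}.

\medskip\noindent
{\bf Notations.}
We take $\T^2=(\R/\Z)^2$, and $\ip\cdot\cdot$ is the $L^2$ pairing. The operator $P_{\le N}$ projects onto the frequencies $|n|_\infty\le N$, and $P_{>N}=1-P_{\le N}$. States are written as
\[
\bu=(u,\bar u),\qquad \bar u=\partial_tu+\tfrac12u .
\]
All functions are real, so the bar is not a conjugation. This choice of coordinates replaces the norms of \cite{FT} by equivalent ones.

\section{Preliminaries}

\subsection{Function spaces and the stochastic convolution}
Let $\|u\|_{W^{\sigma,q}}=\|\jn^\sigma u\|_{L^q}$, $H^\sigma=W^{\sigma,2}$ and $\HH^\sigma=H^\sigma\times H^{\sigma-1}$. The linear propagator $S(t)$ solves
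\[
\dot u=\bar u-\tfrac12u,\qquad \dot{\bar u}=-\tfrac12\bar u-\jn^2u ,
\]
so $e^{t/2}S(t)$ is unitary on $\HH^\sigma$. The space $\X$ is the closure of the trigonometric polynomials in the norm
\[
\|\bu\|_\X=\sup_{t\ge0}e^{t/8}\|S(t)\bu\|_{W^{\alpha,2/\alpha}\times W^{\alpha-1,2/\alpha}} .
\]
We use the following facts from \cite[Section 2]{FT}. The space $\X$ is a separable Banach space, $\HH^1\hookrightarrow\X$, and $S(t)$ is strongly continuous on $\X$ with norm at most $e^{-t/8}$. The stochastic convolution
\[
\bPsi_{t',t}=\int_{t'}^tS(t-r)\big(0,\sqrt2\jn^{-s}\xi(r)\big)\,dr
\]
is almost surely continuous in $t$ with values in $\X$.

By Fernique's theorem and the decay of $S$, the supremum of $\|\bPsi_{t',t}\|_\X$ over $t$ in a unit interval has Gaussian tails, uniformly in $t'$ and in the interval. For $\varsigma<s$, the same is true of $\|\bPsi_{t',t}\|_{\HH^\varsigma}$ at a fixed time, since its second moment is bounded.

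As $2/\alpha\ge2k$, the map $\bu\mapsto(0,p(u))$ is Lipschitz from bounded subsets of $\X$ to $\HH^1$. The contraction principle gives a unique maximal mild solution
\begin{equation}\label{mild}
\Phi_t(\bu_0,\xi)=\bu(t)=S(t)\bu_0+\bPsi_{0,t}-\int_0^tS(t-r)\big(0,p(u(r))\big)\,dr .
\end{equation}
It depends continuously on $\bu_0$ before the blow-up time, its norm diverges at that time, and it has the Markov property.

\subsection{Gaussian estimates}
In this subsection, $\xi$ consists of finitely many Fourier modes of white noise on a bounded time interval. We identify it with the corresponding Brownian path.

\begin{lemma}\label{LEM:borell}
Let $n\ge1$, and let $\mathsf A$ be a closed set of paths with $\PP(\xi\in\mathsf A)\ge e^{-n}$. With probability at least $1-e^{-2n}$, there is $h$, with the same modes as $\xi$, such that $\|h\|_{L^2_{t,x}}^2\le16n$ and $\xi-h\in\mathsf A$.
\end{lemma}

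\begin{proof}
Let $\mathsf N$ be the standard normal distribution function. By the Gaussian isoperimetric inequality \cite{Bor}, the probability in question is at least
\[
\mathsf N\big(\mathsf N^{-1}(e^{-n})+4\sqrt n\big)\ge\mathsf N\big((4-\sqrt2)\sqrt n\big)\geq 1-e^{-2n}.\qedhere
\]
\end{proof}

We also need the Khatri--\v Sid\'ak inequality \cite{Kha,Sid}. If $\mathsf A$ is closed, convex and symmetric, and $g_1,\dots,g_J$ are continuous linear functionals of the path, then
\begin{equation}\label{sidak}
\PP\big(\xi\in\mathsf A,\ \max_j|g_j|\le\epsilon\big)\ge\PP(\xi\in\mathsf A)\prod_j\PP(|g_j|\le\epsilon).
\end{equation}

\subsection{Sparse corrections}
Given an integer $\Lambda\ge2$, divide $\T^2$ into squares $Q$ of side $1/\Lambda$. Put $e_Q=\ind_Q/|Q|$ and $|f|_*=\max_Q|\ip f{e_Q}|$. For $2\le q<\infty$,
\begin{equation}\label{star}
\|e_Q\|_{H^{-1}}^2\le C_0\log\Lambda,\qquad |f|_*\le\Lambda\|f\|_{L^2},\qquad
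\|f\|_{L^q}\le|f|_*+C_q\Lambda^{-2/q}\|f\|_{H^1}.
\end{equation}
The first bound follows from the logarithmic singularity of the Green function. The last is the Poincar\'e--Sobolev inequality, summed over the squares.

For $a>0$, let $\mathbb L_a$ be the set of integer combinations of the functions $\frac a{C_0\log\Lambda}e_Q$. For $0\le V\in L^4$ we write
\[
\A=\jn^2+V,\qquad \|f\|_V^2=\ip{\A f}f,\qquad \|\bu\|_V^2=\|u\|_V^2+\|\bar u\|_{L^2}^2 .
\]
The maximum principle gives $|\A^{-1}\sigma|\le\A^{-1}|\sigma|\le\jn^{-2}|\sigma|$, and integration gives $\int(\frac34+V)\A^{-1}|\sigma|=\|\sigma\|_{L^1}$. Hence, uniformly in $V$,
\begin{equation}\label{green}
\|V\A^{-1}\sigma\|_{L^1}+\|\A^{-1}\sigma\|_{L^4}\les\|\sigma\|_{L^1}.
\end{equation}

\begin{lemma}\label{LEM:sparse}
For every $\phi\in H^1$ there is $\sigma\in\mathbb L_a$ such that $b=\A^{-1}\sigma$ satisfies
\begin{equation}\label{sparse}
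|\phi-b|_*\le2a,\qquad a\|\sigma\|_{L^1}\le\ip{\phi-\tfrac12b}\sigma=\tfrac12\|\phi\|_V^2-\tfrac12\|\phi-b\|_V^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ be the first maximiser, in a fixed enumeration of $\mathbb L_a$, of
\[
\ip\phi\sigma-\tfrac12\ip{\A^{-1}\sigma}\sigma-a\|\sigma\|_{L^1}.
\]
It exists because $\mathbb L_a$ is a finite dimensional lattice and $\A^{-1}$ is positive definite. Comparison with $0$ gives the second bound. With $\epsilon=a/(C_0\log\Lambda)$, comparison with $\sigma\pm\epsilon e_Q$ gives $|\ip{\phi-b}{e_Q}|\le a+\frac\epsilon2\ip{\A^{-1}e_Q}{e_Q}\le2a$.
\end{proof}

\section{Energy estimates for (SDNLW)}

Let $\xi$ be defined for all real times, with filtration $(\F_t)$. We call a solution on $t\geq 0$ \emph{admissible} if it has the form
\[
\bu=\bPsi+\bv,\qquad \bPsi(t)=\bPsi_{t_{\rm in},t},
\]
where $t_{\rm in}\le0$ is deterministic and $\bv(0)\in\HH^1$ is $\F_0$-measurable. We set $\bPsi=0$ before $t_{\rm in}$, and $\|\bv\|_{\HH^1}=\infty$ after blow-up. All constants below are uniform over admissible solutions.

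\begin{proposition}\label{PROP:descent}
Let $s>s_k$. There are integers $K,j_0$ and $\delta_0>0$ with the following property. Put $R_j=2^{2^j}$ and $\ell_j=K2^j$. For integers $n\ge0$ and $j\ge j_0$, let $\mathcal D_{n,j}$ be the event that
\begin{equation}\label{hyp}
\|\bPsi(n-\ell_j)\|_\X\le R_j,\qquad\|\bv(n)\|_{\HH^1}\le R_j ,
\end{equation}
while at least one of the bounds
\begin{equation}\label{concl}
\sup_{n\le t\le n+\ell_j}\|\bv(t)\|_{\HH^1}\le R_j^K,\qquad\|\bv(n+\ell_j)\|_{\HH^1}\le R_{j-1}
\end{equation}
fails. Then $\PP(\mathcal D_{n,j}\mid\F_{n-\ell_j})\le\exp(-R_j^{\delta_0})$.
\end{proposition}

The rest of this section is devoted to the proof.

\subsection{Reduction to finite energy}
Translate time so that $n=0$, write $R=R_j$ and $\ell=\ell_j$, and work on the event \eqref{hyp}. Throughout, $R$ is large and $o(1)$ refers to $R\to\infty$. We call an event \emph{negligible} if its probability given $\F_{-\ell}$ is at most $\exp(-R^c)$ for some fixed $c>0$. A union of $O(\ell)$ such events is negligible, and we discard them as they appear. Set
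\[
E_0=R^{k+2},\qquad E_{\min}=R^{1/(2k)},\qquad E_i=\max(2^{-i}E_0,E_{\min}).
\]
We call $[i,i+1]$ the $i$-th \emph{stage}, for $0\le i<\ell$.

Choose $c_0$ so large that $g(x)=p(x)-p(0)+c_0x$ satisfies $g'(x)\sim(1+|x|)^{k-1}$. Put
\[
G(x)=\int_0^xg,\qquad H(\bu)=\tfrac12\|\bu\|_{\HH^1}^2+\int G(u).
\]
Then $G(x)\sim x^2+x^{k+1}$ and $G(x)-\frac12xg(x)\le C$.

Let $M\sim E_0^{K_1}$ be a power of $8$, where $K_1$ is a large constant. With $t_*=\max(t_{\rm in},-\ell)$, set $\bpsi(t)=P_{\le M}\bPsi_{t_*,t}$. The first component $\eta$ of
\[
\bPsi(t)-\bpsi(t)=S(t+\ell)\bPsi(-\ell)+P_{>M}\bPsi_{t_*,t}
\]
satisfies $\|\eta(t)\|_{L^{2k}}\les e^{-\ell/8}R+M^{-\alpha}\|\bPsi_{t_*,t}\|_\X$. For large $K$ and $K_1$, we may thus assume that $\|\eta\|_{L^{2k}}\le E_0^{-k}$ on $[0,\ell]$. The process $\by=\bpsi+\bv$ takes values in $\HH^1$ and solves
\begin{equation}\label{yeq}
\dot y=\bar y-\tfrac12y,\qquad
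\dot{\bar y}=-\tfrac12\bar y-\jn^2y-g(y)+f+\sqrt2\jn^{-s}P_{\le M}\xi ,
\end{equation}
where $f=g(y)-p(y+\eta)$. By H\"older's inequality,
\begin{equation}\label{fbound}
\|f-c_0y\|_{L^2}\les1\quad\text{whenever }\|y\|_{L^{2k}}\le E_0 .
\end{equation}

It suffices to prove that, outside a negligible event, the solution exists on $[0,\ell]$ and
\begin{equation}\label{goal}
\|y(t)\|_{L^{2k}}\les E_i^{1/2}\quad\text{in the $i$-th stage, for every }i.
\end{equation}
Indeed, Duhamel's formula then gives
\[
\|\bv(t)\|_{\HH^1}\les e^{-t/2}R+\int_0^te^{-(t-r)/2}E_{\lfloor r\rfloor}^{k/2}\,dr\les E_0^{k/2}.
\]
For large $K$ we have $E_i=E_{\min}$ when $i\ge\ell/2$, so $\|\bv(\ell)\|_{\HH^1}\les e^{-\ell/4}E_0^{k/2}+R^{1/4}$. This implies \eqref{concl}.

\subsection{The case $s>\frac{k-5}{k-1}$}
Let $\beta=(k-5)_+/4$. The assumption on $s$ allows us to choose $0<\varsigma<s\wedge1$ and $0<\delta<\frac1{10k}$ such that
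\[
\vartheta:=(1-4\delta)\frac\varsigma{1-\varsigma}\ge\beta+10\delta .
\]
The parameters of the $i$-th stage are
\[
N_i=E_i^{\frac{1-4\delta}{2-2\varsigma}},\qquad T_i=N_i^{-2\varsigma}=E_i^{-\vartheta},\qquad a_i=T_i^{1/2}E_i^{2\delta},\qquad n_i=E_i^{1+\delta}a_i^{-2}.
\]
We drop the index when the stage is fixed. Note that $T_i$ is nondecreasing in $i$, that $E_ia_i^{-2}$ is nonincreasing, and that
\begin{equation}\label{param}
a^2\le E^{-\beta-6\delta},\qquad N^2T=E^{1-4\delta},\qquad Tn=E^{1-3\delta}.
\end{equation}

For $m\ge k+1$, the Gagliardo--Nirenberg inequality reads $\|U\|_{L^m}^m\les\|U\|_{L^{k+1}}^{k+1}\|U\|_{H^1}^{m-k-1}$. We can therefore fix an integer $q\ge k^2/\delta$ such that
\begin{equation}\label{GN}
H(\bU)\les E\quad\Longrightarrow\quad\|(1+|U|)^{k-2}\|_{L^{q_1}}\les E^{\frac12+\beta+\delta},\qquad\tfrac1{q_1}=\tfrac12-\tfrac kq .
\end{equation}
We take $K_1>\vartheta+2$, so that $M\ge N_0$ and $M^{-1}\le T_0$. The spatial mesh is given by $\Lambda=M^{2q}$, and the time step is $\tau=\Lambda^{-2}$.

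\medskip\noindent
{\bf Step 1: codes.}
In the $i$-th stage, write the noise term of \eqref{yeq} as $\dot B^{\rm lo}+\dot B^{\rm hi}$, with frequencies at most $N$ and above $N$ respectively. A \emph{code} for this stage is a sequence $\sigma_{-1},\sigma_0,\dots,\sigma_{1/\tau-1}$ in $\mathbb L_a$ such that, with $U_0=\jn^{-2}\sigma_{-1}$,
\begin{gather}
a\|\sigma_{-1}\|_{L^1}\le E,\qquad\|U_0\|_{H^1}^2\le8E,\qquad H(U_0,0)\le6E,\label{code1}\\
a\sum_{l\ge0}\|\sigma_l\|_{L^1}\le20E.\label{code2}
\end{gather}
A code and the path $B^{\rm lo}$ determine a process $\bU$ as follows. We set $\bU(i)=(U_0,0)$ and $t_l=i+l\tau$, and on $[t_l,t_{l+1}]$ we solve
\begin{equation}\label{Ueq}
\dot U=\bar U-\tfrac12U+\tau^{-1}b_l,\qquad
\dot{\bar U}=-\tfrac12\bar U-\jn^2U-g(U)+\dot B^{\rm lo}.
\end{equation}
Here $V=g'(U)$, $\A=\jn^2+V$ and $b_l=\A(t_l)^{-1}\sigma_l$. Let $\theta$ be the first time at which $H(\bU)=30E$, or $i+1$ if there is none. We freeze $\bU$ from $\theta$ to the end of the stage.

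A code consists of $O(\Lambda^4)$ integers whose absolute values sum to $O(Ea^{-2}\log R)$. So there are at most $\exp(CEa^{-2}\log^2R)$ codes. It follows that there are at most $e^{n_i}$ sequences of codes for the stages $i,\dots,\ell-1$.

We now assign codes to the solution. Put $\bphi=\by-\bU$. At the start of a stage, let $\sigma_{-1}$ be the first element of $\mathbb L_a$ that satisfies \eqref{code1} and $|y(i)-U_0|_*\le3a$. At time $t_l$, take $\sigma_l$ from Lemma \ref{LEM:sparse}, applied to $\phi(t_l)$ and $V(t_l)$. The procedure \emph{halts} as soon as one of the following happens:
\begin{enumerate}
\item[(a)] there is no suitable $\sigma_{-1}$;
\item[(b)] the next $\sigma_l$ would violate \eqref{code2};
\item[(c)] $\|\by\|_{\HH^1}\ge M^3$;
\item[(d)] $H(\bU)=30E$.
\end{enumerate}
All remaining entries of all codes are then set to zero. The resulting process $\bU$ is adapted.

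Up to the halting time, \eqref{yeq}, \eqref{Ueq} and \eqref{star} give, for $t\in[t_l,t_{l+1}]$,
\begin{equation}\label{segment}
\big|\phi(t)-\phi(t_l)+\tfrac{t-t_l}\tau b_l\big|_*+\big|U(t)-U(t_l)-\tfrac{t-t_l}\tau b_l\big|_*\le C\Lambda\tau M^3\le M^{-1}.
\end{equation}
By \eqref{sparse}, it follows that $|\phi(t_l)|_*\le3a$ and $|b_l|_*\le5a$. Since $\Lambda^{-2/q}M^3=M^{-1}$, we obtain
\begin{equation}\label{track}
\|\phi(t)\|_{L^q}+\|U(t)-U(t_l)\|_{L^q}\les a .
\end{equation}
In particular, \eqref{goal} holds up to the halting time, and $\|f\|_{L^2}\les E^{1/4}$ by \eqref{fbound}. It remains to show that the procedure does not halt.

\medskip\noindent
{\bf Step 2: a Gaussian field adapted to the codes.}
Fix an arbitrary code for each stage, and set $V=0$ for $t<0$. Consider the linear evolution
\begin{equation}\label{zeq}
\dot z=\bar z-\tfrac12z-\tfrac12\A^{-1}(\dot Vz),\qquad\dot{\bar z}=-\tfrac12\bar z-\A z+F,
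\end{equation}
with the jump $z(i)=\A(i)^{-1}\jn^2z(i-)$ at the start of each stage. By \eqref{Ueq} and \eqref{green}, we have $\|V\|_{L^4}+\|\dot V\|_{L^{3/2}}\le R^C$. So \eqref{zeq} is a bounded perturbation of the free equation on $\HH^1$. The term containing $\dot V$ is chosen so that, when $F=0$,
\[
\tfrac d{dt}\|\bz\|_V^2=-\|\bz\|_V^2 .
\]
At a jump, $\|z(i)\|_V^2=\ip{\jn^2z(i-)}{z(i)}$, and hence $\|z(i)\|_V\le\|z(i-)\|_{H^1}$. The propagator from time $t'$ to time $t$ therefore has norm at most $e^{-(t-t')/2}$ with respect to the norms $\|\cdot\|_V$.

Let $\xi_i$ be the restriction of $P_{>N_i}P_{\le M}\xi$ to the $i$-th stage. Let $\xi_{-1}$ be the restriction of $P_{>N_0}P_{\le M}\xi$ to $[t_*,0]$, and give the index $-1$ the same parameters as the index $0$. Let $\bz_i[\xi_i]$ solve \eqref{zeq} with zero data and $F=\sqrt2\jn^{-s}\xi_i$.

Condition on $\F_{-\ell}$ and on $B^{\rm lo}$ in all stages. Then $\bU$ is deterministic, and $\bz_i$ is a centred Gaussian process that depends only on the codes of the stages $i'\ge i$. By the bound on the propagator, every linear functional $\lambda$ with $|\lambda(\bz)|\le\|\bz\|_{V(t)}$ satisfies
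\begin{equation}\label{variance}
\E|\lambda(\bz_i(t))|^2\les T_i .
\end{equation}
Let $\mathsf A_i$ be the closed set of paths $\xi_i$ such that, in every stage $i'\ge i$, and with the parameters of that stage,
\begin{align*}
\|\bz_i\|_{\HH^1}&\le M\log^2R&&\text{at all times, including $i'-$},\\
|z_i|_*+\max_{|m|_\infty\le N}|\widehat{\bar z_i}(m)|&\le T^{1/2}\log^2R&&\text{at all times, including $i'-$},\\
|DH(\bU)\bz_i|&\le E^{1/2}\log^2R&&\text{at the times $i'$ and $\theta$}.
\end{align*}
Here $DH(\bU)\bz=\ip\bU\bz_{\HH^1}+\ip{g(U)}z$.

Each of these conditions has probability $1-o(1)$. For the first, It\^o's formula and the Burkholder--Davis--Gundy inequality give $\E\sup_t\|\bz_i\|_V^2\les M^2\ell$. When the first holds, the quantities in the second are $R^C$-Lipschitz in time within each stage, because the modes $|m|_\infty\le N$ are not forced. It is then enough to bound $R^{C'}$ Gaussian variables, whose variances are $O(T\log R)$ by \eqref{variance} and \eqref{star}. For the third, $g^2/g'\les G$ gives $|DH(\bU)\bz|\les E^{1/2}\|\bz\|_V$, and we use \eqref{variance} again.

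Apply Lemma \ref{LEM:borell} to $\mathsf A_i$ with $n=n_i$, and sum over the at most $e^{n_i}$ sequences of codes. Outside a negligible event, its conclusion holds for all of them at once, and so for the codes of the solution. For these codes we obtain $h_i$ with $\xi_i-h_i\in\mathsf A_i$ and $\|h_i\|^2_{L^2_{t,x}}\le16n_i$. Set
\[
\bz=\sum_i\bz_i[\xi_i-h_i],\qquad\tilde h_i=\sqrt2\jn^{-s}h_i .
\]
By \eqref{param} and \eqref{star}, in the $i$-th stage we have
\begin{equation}\label{zbounds}
\begin{gathered}
|z|_*+\|z\|_{L^q}\les E^{-\delta}a,\qquad\|P_{\le N}\bar z\|_{L^2}^2\le E,\qquad\|\bz\|_{\HH^1}\le M^2,\\
\|\tilde h_i\|_{L^2_{t,x}}^2\les E^{1-3\delta},\qquad|DH(\bU)\bz|\le E^{3/4}\ \text{ at the times $i$ and $\theta$}.
\end{gathered}
\end{equation}
The field $\bz$ is not adapted, and we only use it in pathwise identities.

\medskip\noindent
{\bf Step 3: the start of a stage.}
Put
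\[
\bw=\by-\bz,\qquad\br=\bw-\bU=\bphi-\bz .
\]
We prove the following by induction on $i$. If the procedure has reached the $i$-th stage and $H(\bw(i-))\le E_i$, then it does not halt in this stage, and $H(\bw((i+1)-))\le E_i/2$.

To start the induction, note that
\[
\bw(0-)=\bv(0)+P_{\le N_0}\bpsi(0)+\int_{t_*}^0S(-t)(0,\tilde h_{-1})\,dt .
\]
Outside a negligible event, $\|\bpsi(0)\|_{\HH^\varsigma}\le E_0^\delta$ and $\|\psi(0)\|_{L^{k+1}}\le R$. Thus $\|\bw(0-)\|^2_{\HH^1}\les R^2+E_0^{1-2\delta}$. Also $\|w(0-)\|_{L^{k+1}}\les R$, because $w=v+\psi-z$. Hence $H(\bw(0-))\le E_0$.

Now fix a stage with $H(\bw(i-))\le E$. We repeatedly use the following consequence of H\"older's inequality: if $\int G(w)\les E$, then a perturbation of $w$ of size $O(a)$ in $L^q$ changes $\int G(w)$ by $o(E)$.

Apply Lemma \ref{LEM:sparse} to $w(i-)$ with $V=0$. It gives $\sigma$ and $b$ with $a\|\sigma\|_{L^1}\le E$, $\|b\|_{H^1}^2\le8E$ and $|w(i-)-b|_*\le2a$. Then $H(b,0)\le6E$ and $|y(i)-b|_*\le3a$, so (a) does not occur. Up to the halting time, \eqref{track} and \eqref{zbounds} give $\|r\|_{L^q}\les a$.

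The jump of $w$ at time $i$ is $\A^{-1}(Vz(i-))$. It is $O(a)$ in $L^q$ by \eqref{zbounds}, and the square of its $\|\cdot\|_V$ norm is at most $\int Vz(i-)^2=o(E)$. Similarly, $\int Vr^2=o(E)$. Since $\|U_0\|_{H^1}^2\le 8E$, we get
\begin{equation}\label{initial}
H(\bw(i))\le(1+o(1))E,\qquad\tfrac12\|\br(i)\|_V^2\le(9+o(1))E .
\end{equation}

\medskip\noindent
{\bf Step 4: the number of corrections.}
Let $\mathcal R=g(y)-g(U)-V\phi$ and $F_1=f+\tilde h_i-\mathcal R$. We have $|\mathcal R|\les(1+|U|)^{k-2}(1+|\phi|)^{k-2}\phi^2$. By \eqref{GN}, \eqref{track} and \eqref{param}, up to the halting time,
\begin{equation}\label{Rbound}
\|\mathcal R\|_{L^2}\les E^{\frac12+\beta+\delta}a^2\le E^{\frac12-5\delta},\qquad\|F_1\|_{L^2_{t,x}}^2\les E^{1-3\delta}.
\end{equation}
The noise cancels in the equation for $\br$, which reads
\[
\dot r=\bar r-\tfrac12r-\tau^{-1}b_l+\tfrac12\A^{-1}(\dot Vz),\qquad\dot{\bar r}=-\tfrac12\bar r-\A r+F_1 .
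\]
Consequently,
\begin{equation}\label{renergy}
\tfrac d{dt}\tfrac12\|\br\|_V^2=-\tfrac12\|\br\|_V^2+\ip{\bar r}{F_1}+\tfrac12\int\dot Vr\phi-\tau^{-1}\ip{\A b_l}r .
\end{equation}

We claim that, if $\varphi_1$ and $\varphi_2$ are $O(a)$ in $L^q$, then
\begin{align}
\int(1+|U|)^{k-2}(|\bar U|+|U|)|\varphi_1\varphi_2|&\les E^{1+\beta+\delta}a^2\le E^{1-5\delta},\label{err1}\\
\int(1+|U(t)|+|U(t_l)|)^{k-2}|b_l\varphi_1\varphi_2|&\les E^\delta a^2\|\sigma_l\|_{L^1}\le E^{-2\delta}a\|\sigma_l\|_{L^1}.\label{err2}
\end{align}
The first bound follows from \eqref{GN}. In the second, the weight is at most $CV(t_l)(1+|U(t)-U(t_l)|)^{k-2}$. By \eqref{green}, the function $V(t_l)b_l$ is $O(\|\sigma_l\|_{L^1})$ in $L^1$ and $O(E^{k/2}\|\sigma_l\|_{L^1})$ in $L^2$. By interpolation it is $O(E^{k^2/q}\|\sigma_l\|_{L^1})$ in $L^{q/(q-k)}$. H\"older's inequality and \eqref{track} now give \eqref{err2}.

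Recall that $\dot V=g''(U)(\bar U-\frac12U+\tau^{-1}b_l)$ and $\A b_l-\sigma_l=(V(t)-V(t_l))b_l$. By \eqref{err1}, \eqref{err2}, \eqref{zbounds} and \eqref{code2}, each of the quantities
\begin{equation}\label{errors}
\int\dot Vr\phi,\qquad\tau^{-1}\ip{\A b_l-\sigma_l}\phi,\qquad\tau^{-1}\ip{\A b_l}z
\end{equation}
is $O(E^{1-\delta})$ in $L^1_t$.

Let $\Sigma(t)=\frac a\tau\int_i^t\|\sigma_l\|_{L^1}\,dt'$, where $l$ is the index of the step containing $t'$. Since $\ip{b_l}{\sigma_l}\ge0$, the bounds \eqref{segment} and \eqref{sparse} give, for $t\in[t_l,t_{l+1}]$,
\[
\frac1\tau\int_{t_l}^t\ip{\sigma_l}\phi\,dt'\ge\frac{t-t_l}\tau\Big(\ip{\sigma_l}{\phi(t_l)-\tfrac12b_l}-M^{-1}\|\sigma_l\|_{L^1}\Big)\ge(1-E^{-\delta})\big(\Sigma(t)-\Sigma(t_l)\big).
\]
We integrate \eqref{renergy}, writing $r=\phi-z$ in its last term and using $\ip{\bar r}{F_1}\le\frac12\|\br\|_V^2+\frac12\|F_1\|_{L^2}^2$. With \eqref{initial}, this yields
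\begin{equation}\label{rbound}
\tfrac12\|\br(t)\|_V^2+\Sigma(t)\le10E
\end{equation}
up to the halting time. Since $\by=\bU+\br+\bz$, this excludes (c). Moreover, by \eqref{sparse}, the correction proposed at time $t_l$ satisfies
\[
a\|\sigma_l\|_{L^1}\le\ip{r-\tfrac12b_l}{\A b_l}+|z|_*\|\sigma_l\|_{L^1}\le\tfrac12\|r\|_V^2+\tfrac a2\|\sigma_l\|_{L^1}.
\]
Hence $\Sigma(t_l)+a\|\sigma_l\|_{L^1}\le20E$, which excludes (b).

\medskip\noindent
{\bf Step 5: decay of the energy.}
We now know that the procedure runs until time $\theta$. The process $\mathcal K=H(\bU)+DH(\bU)\bphi$ is adapted, and It\^o's formula gives
\begin{align*}
d\mathcal K=\Big[&-\mathcal K+\int\big(G(U)-\tfrac12Ug(U)\big)+\tfrac12\ip{g(U)-Ug'(U)}\phi+\ip{\bar U}{f-\mathcal R}\\
&+\operatorname{Tr}\big(\jn^{-2s}P_{\le N}\big)+\tau^{-1}\ip{\A b_l}\phi\Big]dt+d\mathcal M,
\end{align*}
where $d\mathcal M=\ip{\bar y}{dB^{\rm lo}}+\ip{\bar U}{dB^{\rm hi}}$. The second term in the bracket is bounded above by a constant. The next three are $O(E^{1-\delta})$, by \eqref{track}, \eqref{Rbound} and \eqref{param}.

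Let $\mathcal M'=\int_i^te^{t'-i}d\mathcal M$, stopped at the halting time. By the exponential martingale inequality, $\mathcal M'\le E^{-1/4}\langle\mathcal M'\rangle+E^{3/4}$ throughout the stage, outside a negligible event. Since $\bar y=\bar U+\bar r+\bar z$, the bounds \eqref{zbounds} and \eqref{rbound} give $\langle\mathcal M'\rangle\les E$.

Set $\mathcal J=\mathcal K+\frac12\|\br\|_V^2$. When we add \eqref{renergy} to the formula for $d\mathcal K$, the two terms containing $\A b_l$ combine into $\tau^{-1}\ip{\A b_l}z$, which appears in \eqref{errors}. Also $\ip{\bar r}{F_1}$ is $O(E^{1-\delta})$ in $L^1_t$, by \eqref{Rbound} and \eqref{rbound}. Therefore
\[
\mathcal J(\theta)\le e^{-(\theta-i)}\mathcal J(i)+O(E^{1-\delta}).
\]
On the other hand, Taylor's formula and \eqref{GN} give $\mathcal J=H(\bw)+DH(\bU)\bz+O(E^{1/2})$. By \eqref{zbounds} and \eqref{initial}, we conclude that
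\[
H(\bw(\theta))\le\big(e^{-(\theta-i)}+o(1)\big)E .
\]
At time $\theta$ we thus have $H(\bU)\le2H(\bw)+\|\br\|_{\HH^1}^2+o(E)\le23E$, which excludes (d). So $\theta=i+1$ and $H(\bw((i+1)-))\le E/2$. This closes the induction and proves \eqref{goal}.

\subsection{The case $s>\frac{2(k-3)}{3(k-1)}$}
The parameters of the previous subsection are no longer in use. Put $s_c=\frac{k-3}{k-1}$. Choose $\frac23s_c<\varsigma<s\wedge1$ and $0<\delta<\frac1{10k}$ with $2k\delta\le\varsigma-\frac23s_c$.

Let $N\sim E_{\min}^{1/(10k)}$ be a power of $8$. For powers $L$ of $8$ in $(N,M]$, set $\psi_L=P_{\le L}P_{>L/8}\psi$. Fix a stage, and divide $[i,i+1]\times\T^2$ into cubes $I\times Q$ of side $L^{-2/3}$, which we call $L$-cubes. We write $m_L[\zeta]=|\zeta|+L^{-1}|\partial_t\zeta|$.

\begin{lemma}\label{LEM:erase}
Outside a negligible event, $m_N[P_{\le N}\psi]\le N^\delta$ in the stage, and the following holds. For every $L\in(N,M]$ and every family $\Q$ of $L$-cubes, there is $h_L$, with the same frequencies as $\psi_L$, such that $\|h_L\|^2_{L^2_{t,x}}\les L^{2/3+3\delta}\#\Q$ and $\zeta_L=\psi_L[\xi-h_L]$ satisfies
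\[
m_L[\zeta_L]\le L^{-\varsigma}\ \text{ in the whole stage},\qquad m_L[\zeta_L]\le2L^{-\varsigma-1/3}\ \text{ on the cubes of }\Q .
\]
\end{lemma}

\begin{proof}
Let $\psi_L^I$ be defined like $\psi_L$, with the stochastic convolution started at $\min I$. Let $\mathsf A$ be the set of noise paths for which $m_L[\psi_L]\le L^{-\varsigma}$ in the stage, and $m_L[\psi_L^I]\le L^{-\varsigma-1/3}$ on every $I\times\T^2$.

The pointwise variances of these fields are $O(L^{-2s})$ and $O(L^{-2s-2/3})$ respectively. They are H\"older continuous in $L^2(\Omega)$, with constants polynomial in $L$. Chaining and Gaussian concentration give $\PP(\mathsf A^c)\le\exp(-L^c)$. This settles the case $\Q=\emptyset$, and the same argument bounds $P_{\le N}\psi$.

For $\Q\neq\emptyset$, define $\mathsf A_\Q\subset\mathsf A$ by the following further conditions. For each $I\times Q\in\Q$, we require $|\psi_L|,|\partial_t\psi_L|\le L^{-20}$ at time $\min I$ on a grid of mesh $L^{-1-\delta}$ in $5Q$. There are $O(L^{2/3+2\delta}\#\Q)$ conditions, each of probability at least $L^{-22}$. By \eqref{sidak}, $\PP(\mathsf A_\Q)\ge e^{-n}$ with $n=L^{2/3+3\delta}\#\Q$. There are at most $L^{2\nu}$ families of $\nu$ cubes. So Lemma \ref{LEM:borell} provides shifts into $\mathsf A_\Q$ for all $L$ and $\Q$ at once, outside a negligible event.

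It remains to check the bound on $I\times Q\in\Q$ for a path in $\mathsf A_\Q$. By Bernstein's inequality, the derivatives of order $J$ of the Cauchy data of $\psi_L$ at time $\min I$ are $O(L^{J+1})$. Lagrange interpolation on the grid bounds these data in $C^3(4Q)$ by
\[
C_JL^{3(1+\delta)}(L^{-20}+L^{1-J\delta})\le L^{-10},
\]
for a large fixed $J$. After multiplication by a cutoff equal to $1$ on $3Q$, they are $O(L^{-8})$ in $\HH^3$. By finite speed of propagation and Sobolev embedding, the free wave $\psi_L-\psi_L^I$ and its time derivative are $O(L^{-8})$ on $I\times Q$.
\end{proof}

We prove by induction that $H(\bv(i))\le E_i$, which holds for $i=0$. Write $E=E_i$. Let $\theta$ be the first time in the stage at which $H(\bv)=2E$, or $i+1$ if there is none. We work on $[i,\theta]$, where \eqref{goal} and \eqref{fbound} hold. Set
\[
\lambda_L=L^{\frac4{3(k-1)}},\qquad\mu_L=L^{\frac2{k-1}}\quad(L>N),\qquad\mu_N=N^2 .
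\]
Fix a large $q$. Let $\Q_L$ be the family of $L$-cubes $I\times Q$ such that $|Q|^{-1}\int_Q|v(t)|^q>\lambda_L^q$ for some $t\in I\cap[i,\theta]$. Take $h_L$ and $\zeta_L$ from Lemma \ref{LEM:erase}, and put $\zeta_N=P_{\le N}\psi$ and $m_L=m_L[\zeta_L]$. Define
\[
w=y-\sum_{L\ge N}\zeta_L,\qquad\tilde h=\sqrt2\jn^{-s}\sum_{L>N}h_L,\qquad\Gamma=\|\tilde h\|^2_{L^2_{t,x}}<\infty .
\]
Then
\begin{equation}\label{wv}
\|\bw-\bv\|_{\HH^1}^2\le\Gamma,\qquad\|w-v\|_{L^\infty}\le1 .
\end{equation}

\medskip\noindent
{\bf Step 1: a local energy inequality.}
Let $e=\frac12\bar w^2+\frac12|\nabla w|^2+\frac38w^2+G(w)$, so that $\int e=H(\bw)$. With $\zeta_{\le L}$ and $\zeta_{<L}$ denoting partial sums, put $\gamma_L(b)=g(b+\zeta_{\le L})-g(b+\zeta_{<L})$. In the sense of distributions,
\[
\partial_te-\operatorname{div}(\bar w\nabla w)\le-e+C+\bar w(f+\tilde h)-\bar w\sum_{L\geq N}\gamma_L(w).
\]
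Let $0\le\chi\le1$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Define
\[
G_L(b)=\int_0^b\chi(b'/\mu_L)\gamma_L(b')\,db',\qquad\tilde e=e+\sum_{L\geq N}G_L(w).
\]
We have $|\zeta_{\le L}|+L^{-1}|\partial_t\zeta_{\le L}|\les N^\delta$, and hence
\[
|\gamma_L(b)|+L^{-1}|\partial_t\gamma_L(b)|\les m_L(N^\delta+|b|)^{k-1}.
\]
It follows that $|G_L(w)|\les L^{-\delta}e$, so $\tilde e=(1+o(1))e$. It also follows that
\begin{equation}\label{normal}
\big|\partial_t[G_L(w)]-\bar w\gamma_L(w)\big|\les m_L|\bar w|(N^\delta+|w|)^{k-1}\ind_{|w|\le2\mu_L}+Lm_L|w|^k\ind_{|w|\ge\mu_L}.
\end{equation}

For $L=N$, the right-hand side is $O(N^{-\delta}(e+N^{5k}))$. For $L>N$ we use $|\bar w|(N^\delta+|w|)^{(k+1)/2}\les e+N^{5k}$ and distinguish three regions.
\begin{itemize}
\item On the cubes of $\Q_L$, it is $O(L^{s_c-\varsigma-1/3}(e+N^{5k}))$.
\item Where $|w|\le L^\delta\lambda_L$, the second term vanishes, and the first is $O(L^{\frac23s_c+k\delta-\varsigma}(e+N^{5k}))$.
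\item On the remaining set $\mathcal X_L$, it is $O(L^{-\delta}e+L|w|^{2k})$. By the definition of $\Q_L$ and \eqref{wv}, at each time
\[
\int|w|^{2k}\ind_{\mathcal X_L}\,dx\le(L^\delta\lambda_L)^{2k-q}(2\lambda_L)^q\les L^{-3},
\]
provided that $q$ is large enough.
\end{itemize}
The exponents of $L$ in the first two regions are at most $-\delta$. Summing over $L$ and using \eqref{fbound}, we obtain
\begin{equation}\label{local}
\partial_t\tilde e-\operatorname{div}(\bar w\nabla w)\le-\tfrac9{10}\tilde e+\varrho,\qquad\varrho\ge0,\qquad\int_i^\theta\!\!\int\varrho\les N^{5k}+\Gamma .
\end{equation}

\medskip\noindent
{\bf Step 2: the number of cubes.}
Let $I\times Q\in\Q_L$, and let $t$ be as in the definition of $\Q_L$. Since $|Q|\lambda_L^{k+1}=\lambda_L^2$, the Poincar\'e--Sobolev inequality and \eqref{wv} give $\int_Qe(t)\gtrsim\lambda_L^2$. Testing \eqref{local} with a cutoff adapted to $3Q$, we find
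\[
\lambda_L^2\les\int_{3Q}e(\min I)+\int_{I\cap[i,\theta]}\int_{3Q}(L^{2/3}e+\varrho).
\]
By \eqref{wv}, $H(\bw)\les E+\Gamma$. Summing over the cubes therefore gives $\lambda_L^2\#\Q_L\les L^{2/3}(E+\Gamma)$. Hence
\[
\Gamma\les\sum_{L>N}L^{-2s+\frac23+3\delta}\#\Q_L\les(E+\Gamma)\sum_{L>N}L^{\frac43s_c-2s+3\delta}\les N^{-\delta}(E+\Gamma).
\]
Thus $\Gamma=o(E)$, and $H(\bw)=H(\bv)+o(E)$ by \eqref{wv}. Integrating \eqref{local} over $\T^2$ now gives
\[
H(\bv(\theta))\le\big(e^{-\frac9{10}(\theta-i)}+o(1)\big)E .
\]
So $\theta=i+1$ and $H(\bv(i+1))\le E/2$. This proves \eqref{goal} and completes the proof of Proposition \ref{PROP:descent}. \qed

\section{Long time bounds and recurrence}

From now on $s>s_k$. Fix an admissible solution. For $m\in\Z$ and $j\ge j_0$, set
\[
Y_m=\sup_{m\le t\le m+1}\|\bPsi(t)-S(t-m)\bPsi(m)\|_\X,\qquad\B_{m,j}=\mathcal D_{m,j}\cup\{Y_m>R_j\},
\]
where $\mathcal D_{m,j}=\emptyset$ for $m<0$. We may assume that $\delta_0\le1$ and that $j_0$ is large. Then
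\begin{equation}\label{Bprob}
\B_{m,j}\in\F_{m+\ell_j},\qquad\PP(\B_{m,j}\mid\F_{m-\ell_j})\le2\exp(-R_j^{\delta_0}).
\end{equation}

\begin{proposition}\label{PROP:long}
Admissible solutions are almost surely global. There is $A\ge1$ such that, almost surely and for all $t\ge0$,
\begin{equation}\label{long}
\|\bu(t)\|_\X+\|\bv(t)\|_{\HH^1}\les1+(2+\|\bv(0)\|_{\HH^1})^Ae^{-t}+\sum_{m\le t}\sum_{j\ge j_0}e^{-\frac{t-m}8}R_j^A\ind_{\B_{m,j}} .
\end{equation}
\end{proposition}

\begin{proof}
Let $Z_m$ be the largest $2^j$ such that $j=j_0$ or $\B_{m,j}$ occurs. It is finite by the Borel--Cantelli lemma, and $Y_m\le4^{Z_m}$. Hence
\begin{equation}\label{Psi}
\|\bPsi(t)\|_\X\les\sum_{m\le t}e^{-\frac{t-m}8}4^{Z_m}\les\sup_{m\le t}e^{-\frac{t-m}{16}}4^{Z_m}.
\end{equation}
Call $j\ge j_0$ \emph{safe at $n$} if $\B_{n,j}$ does not occur and $\|\bPsi(n-\ell_j)\|_\X\le R_j$. All large $j$ are safe. Let $\lambda(n)\ge j_0$ be the least index such that every $j\geq\lambda(n)$ is safe at $n$. We claim that
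\begin{equation}\label{cause}
2^{\lambda(n)}+n-m\les Z_m\quad\text{for some }m\le n .
\end{equation}
If $\lambda(n)=j_0$, or if $\B_{n,\lambda(n)-1}$ occurs, take $m=n$. Otherwise $\|\bPsi(n-\ell_j)\|_\X>R_j$ for $j=\lambda(n)-1$. Then \eqref{Psi} gives $m\le n-\ell_j$ with $2^j+(n-\ell_j-m)\les Z_m$, and the claim follows.

Define times $n_l$ and indices $i_l$ as follows. Let $n_0=0$, and let $i_0$ be the least $j\ge\lambda(0)$ with $R_j\ge\|\bv(0)\|_{\HH^1}$. Then set
\[
n_{l+1}=n_l+\ell_{i_l},\qquad i_{l+1}=\max\big(i_l-1,\lambda(n_{l+1})\big).
\]
By induction, $\|\bv(n_l)\|_{\HH^1}\le R_{i_l}$, and $\|\bv\|_{\HH^1}\le R_{i_l}^K$ on $[n_l,n_{l+1}]$. In particular, the solution is global.

Let $t\in[n_l,n_{l+1}]$, and let $l'\le l$ be the last index such that $l'=0$ or $i_{l'}=\lambda(n_{l'})$. From $l'$ to $l$, the indices decrease by one at each step. So $t-n_{l'}\le2K2^{i_{l'}}$ and $\log_2\|\bv(t)\|_{\HH^1}\le K2^{i_{l'}}$.

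If $i_{l'}=\lambda(n_{l'})$, then \eqref{cause} gives $\|\bv(t)\|_{\HH^1}\le e^{CZ_m-(t-m)}$ for some $m\le t$. If not, then $l'=0$ and $2^{i_0}\les\log(2+\|\bv(0)\|_{\HH^1})$, so $\|\bv(t)\|_{\HH^1}\le(2+\|\bv(0)\|_{\HH^1})^Ce^{-t}$. Finally, $e^{CZ_m}\les1+\sum_jR_j^A\ind_{\B_{m,j}}$ for large $A$. Together with \eqref{Psi}, this proves \eqref{long}.
\end{proof}

Set $\kappa=(k-1)(1+s/\alpha)$ and $\ep=1/(32\kappa)$. For $\bx\in\X$, define
\[
W(\bx)=\E\sup_te^{-\ep t}\|\Phi_t(\bx,\xi)\|_\X\in[0,\infty],
\]
where the supremum is over the interval of existence. This function is lower semicontinuous, by continuous dependence and Fatou's lemma. We have $W(\bx)\ge\|\bx\|_\X$, and the solution from $\bx$ is almost surely global if $W(\bx)<\infty$.

\begin{proposition}\label{PROP:rec}
For integers $n\ge0$ we have $\E W(\bu(n))\les1+\E\|\bv(0)\|_{\HH^1}^A$. Moreover, there are $R_*\ge1$ and $c>0$ such that, for all $t\ge0$,
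\[
\PP\big(\#\{0\le n\le t:W(\bu(n))>R_*\}>t/4\big)\les(1+\E\|\bv(0)\|_{\HH^1})\,e^{-ct}.
\]
\end{proposition}

\begin{proof}
By the Markov property and \eqref{long},
\begin{equation}\label{Wbound}
W(\bu(n))\les1+(2+\|\bv(0)\|_{\HH^1})^Ae^{-n}+\sum_{m\in\Z}\sum_{j\ge j_0}e^{-\ep|m-n|}R_j^A\,\PP(\B_{m,j}\mid\F_n).
\end{equation}
The first claim follows from \eqref{Bprob}. For the second, let
\[
\B'_{m,j}=\Big\{\sup_{n\in\Z}\PP(\B_{m,j}\mid\F_n)>R_j^{-A-1}\Big\}\in\F_{m+\ell_j}.
\]
For large $j$, the times $n\le m-\ell_j$ do not contribute to this event, by \eqref{Bprob}. Doob's inequality then gives
\[
\PP(\B'_{m,j}\mid\F_{m-\ell_j})\le q_j:=2R_j^{A+1}\exp(-R_j^{\delta_0}).
\]

Let $C_1=(A+1)/\ep$, and let $j_1$ be large. Call $n$ \emph{spoiled} if $\B'_{m,j}$ occurs for some $j\ge j_1$ and $|m-n|\le C_12^j$. If $n$ is not spoiled and $n\ge A\log(2+\|\bv(0)\|_{\HH^1})$, then \eqref{Wbound} gives $W(\bu(n))\le R_*$, for a constant $R_*=R_*(j_1)$. The number of spoiled $n\in[0,t]$ is at most
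\[
\mathcal S=\sum_{j\ge j_1}\ \sum_{-C_12^j\le m\le t+C_12^j}3C_12^j\,\ind_{\B'_{m,j}} .
\]
For each $j$, split the inner sum into the $2\ell_j$ residue classes of $m$ modulo $2\ell_j$. Apply H\"older's inequality, with the exponent $2^{j+1}\ell_j$ for each of these classes, and condition successively within each class. This gives
\[
\E e^{\mathcal S}\le\exp\Big(\sum_{j\ge j_1}(t+3C_12^j)\,q_j\,e^{6KC_18^j}\Big)\le e^{1+t/16}
\]
for large $j_1$, because $R_j^{\delta_0}$ grows much faster than $8^j$. Hence $\PP(\mathcal S>t/8)\les e^{-t/16}$. Finally, Markov's inequality bounds the probability that $1+A\log(2+\|\bv(0)\|_{\HH^1})>t/8$ by $C(1+\E\|\bv(0)\|_{\HH^1})e^{-t/(8A)}$.
\end{proof}

\section{Uniqueness of the invariant measure and exponential convergence}

\subsection{Construction of the coupling}

\begin{lemma}\label{LEM:attempt}
Let $R\ge1$ and $\|\bx-\bx'\|_\X\le R$, and put $\omega=R^\kappa\|\bx-\bx'\|_\X$. There are white noises $\xi,\xi'$, a filtration $(\mathcal G_n)_{n\geq0}$ and a stopping time $D\in\{1,2,\dots,\infty\}$, whose joint law is measurable in $(\bx,\bx')$, with the following properties.
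\begin{enumerate}
\item[(i)] The restriction of each noise to $[n,n+1]$ is $\mathcal G_{n+1}$-measurable and independent of $\mathcal G_n$.
\item[(ii)] On $\{D=\infty\}$ both solutions are global, and for all $t\geq0$,
\[
\|\Phi_t(\bx,\xi)-\Phi_t(\bx',\xi')\|_\X\le2e^{-t/8}\|\bx-\bx'\|_\X .
\]
\item[(iii)] $\PP(D=n+1)\les(\omega+\omega^2+W(\bx)/R)\,e^{-\ep n}$.
\item[(iv)] If $W(\bx)\le R/2$, then $\PP(D=\infty)\ge\eta_R$, where $\eta_R>0$ does not depend on $\bx,\bx'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bu(t)=\Phi_t(\bx,\xi)$ and $R(t)=Re^{2\ep t}$. Let $\tau_R$ be the first time at which $\|\bu(t)\|_\X\ge R(t)$. By Markov's inequality,
\begin{equation}\label{tauR}
\PP(n\le\tau_R<\infty)\le W(\bx)R^{-1}e^{-\ep n}.
\end{equation}
Put $N(t)=C_2R(t)^{(k-1)/\alpha}$, where $C_2$ is a large constant. On $[0,\tau_R)$ we solve
\[
\bw(t)=S(t)(\bx'-\bx)-\int_0^tS(t-r)\big(0,P_{>N(r)}[p(u+w)-p(u)]\big)\,dr .
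\]
As long as $\|\bw(t)\|_\X\le2e^{-t/8}\|\bx-\bx'\|_\X$, the fractional Leibniz rule gives
\[
\|p(u+w)-p(u)\|_{H^\alpha}\les R(t)^{k-1}\|\bw\|_\X .
\]
The integral is then $O(C_2^{-\alpha}e^{-t/8}\|\bx-\bx'\|_\X)$ in $\HH^1$. For large $C_2$, the bound on $\bw$ therefore persists up to $\tau_R$. The adapted process
\[
h(t)=2^{-1/2}\,\ind_{t<\tau_R}\,\jn^sP_{\le N(t)}[p(u+w)-p(u)]
\]
satisfies $\|h(t)\|_{L^2}\les\omega e^{-t/16}$. By \eqref{mild}, $\Phi_t(\bx',\xi+h)=\bu(t)+\bw(t)$ for $t<\tau_R$.

Let
\[
\mathcal E_n=\exp\Big(-\int_n^{n+1}\ip h\xi\,dt-\frac12\int_n^{n+1}\|h\|_{L^2}^2\,dt\Big),
\]
where the first integral is an It\^o integral. We construct $\xi'$ one unit interval at a time. Given $\xi$, accept the $n$-th step with probability $1\wedge\mathcal E_n$, using an independent uniform variable. If it is accepted, set $\xi'=\xi+h$ on $[n,n+1]$.

By Girsanov's theorem, conditionally on the past, the law of $\xi+h$ on the acceptance event is dominated by the law of white noise. If the step is rejected, sample $\xi'$ from the normalised difference of these two measures. Let $D=n+1$ for the first $n$ such that the $n$-th step is rejected or $\tau_R\le n+1$. After $D$, take the noises to be independent. Then (i) and (ii) hold.

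By It\^o's isometry, $\E|\log\mathcal E_n|\les(\omega+\omega^2)e^{-n/16}$. This bounds the probability of rejection at step $n$, and (iii) follows from \eqref{tauR}. If $W(\bx)\le R/2$, then with probability at least $\frac14$ we have both $\tau_R=\infty$ and $\sum_n|\log\mathcal E_n|\le C_R$. Given such a $\xi$, all steps are accepted with probability at least $e^{-C_R}$. This proves (iv).
\end{proof}

\begin{proposition}\label{PROP:mix}
There is $c>0$ such that any two admissible solutions $\bu,\bu'$ satisfy
\[
d\big(\operatorname{Law}\bu(t),\operatorname{Law}\bu'(t)\big)\les\big(1+\E\|\bv(0)\|_{\HH^1}+\E\|\bv'(0)\|_{\HH^1}\big)e^{-ct}.
\]
\end{proposition}

\begin{proof}
Take the two solutions to be independent up to time $0$. At an integer time $n\ge0$, if no attempt is running and $W(\bu(n)),W(\bu'(n))\le R_*$, start an \emph{attempt}: run the coupling of Lemma \ref{LEM:attempt}, with $R=2R_*$, for the duration $D$. Outside the attempts, use independent noises. By (i), each solution has its original law, so Proposition \ref{PROP:rec} applies to both.

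By (iii) and (iv), there is $c>0$ such that every attempt satisfies $\E[e^{cD}\ind_{D<\infty}]\le1-\eta_R/2$, conditionally on the past. Let $D_{\rm tot}$ be the total duration of the attempts with $D<\infty$. Summing over their number gives $\E e^{cD_{\rm tot}}\le2/\eta_R$.

By Proposition \ref{PROP:rec}, outside an event of acceptable probability, there are at least $t/4$ integers $n\in[0,t/2]$ at which both values of $W$ are at most $R_*$. At each of them an attempt starts or is running. Unless $D_{\rm tot}\ge t/4$, an attempt with $D=\infty$ therefore starts by time $t/2$. In that case $\|\bu(t)-\bu'(t)\|_\X\le4R_*e^{-t/16}$.
\end{proof}

\subsection{Proofs of Theorems \ref{THM:main} and \ref{THM:cubic}}

\begin{proof}[Proof of Theorem \ref{THM:main}]
A solution with $\bu_0\in\HH^1$ is admissible, with $t_{\rm in}=0$. Global existence and the moment bounds follow from Proposition \ref{PROP:long} and \eqref{Bprob}.

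Let $\mu_t=\mathcal P_t^*\delta_{\mathbf 0}$. For $r\ge0$, the measure $\mu_{t+r}$ is the law at time $t$ of an admissible solution with $t_{\rm in}=-r$. For this solution $\E\|\bv(0)\|_{\HH^1}\les1$, by \eqref{long}. Proposition \ref{PROP:mix} gives $d(\mu_t,\mu_{t+r})\les e^{-ct}$. So $\mu_t$ converges exponentially fast to a probability measure $\rho_s$. A second application of Proposition \ref{PROP:mix} gives the stated bound for every $\bu_0\in\HH^1$.

By lower semicontinuity and Proposition \ref{PROP:rec}, $\int W\,d\rho_s<\infty$. For bounded continuous $F$, the function $\mathcal P_tF$ is continuous at every point where $W<\infty$, and hence $\rho_s$-almost everywhere. Therefore
\[
\int\mathcal P_tF\,d\rho_s=\lim_{n\to\infty}\int\mathcal P_tF\,d\mu_n=\lim_{n\to\infty}\int F\,d\mu_{n+t}=\int F\,d\rho_s ,
\]
and $\rho_s$ is invariant.

Let $\nu$ be any invariant probability measure, and let $F$ be bounded and Lipschitz. By Birkhoff's theorem for stationary Markov chains, there is a function $F_\nu$ with $\int F_\nu\,d\nu=\int F\,d\nu$ such that, for $\nu$-almost every $\bx'$,
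\[
\frac1n\sum_{i<n}F(\Phi_i(\bx',\xi))\to F_\nu(\bx')\quad\text{almost surely}.
\]
Define $F_{\rho_s}$ in the same way. For $\rho_s\otimes\nu$-almost every $(\bx,\bx')$ we have $W(\bx)<\infty$. By Lemma \ref{LEM:attempt} with $R$ large, the two solutions can be coupled so that their distance tends to zero with positive probability. Hence $F_{\rho_s}(\bx)=F_\nu(\bx')$. Integrating gives $\int F\,d\rho_s=\int F\,d\nu$, and so $\nu=\rho_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:cubic}]
Write $\Phi_t(\bu_0,\xi)=S(t)\bu_0+\bPsi_{0,t}+\bv(t)$. By the global well-posedness estimate of \cite[Section 3.2]{FT}, this solution is global and
\[
\sup_{t\ge0}\E\|\bv(t)\|_{\HH^1}^A\le\Theta:=Ce^{C\|\bu_0\|_\X}.
\]
Fix $t$, and put $\bx=\bPsi_{0,t}+\bv(t)$ and $\bx'=\Phi_t(\bu_0,\xi)$. After a translation of time, $\bx$ is the initial datum of an admissible solution. Propositions \ref{PROP:rec} and \ref{PROP:mix} give
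\[
\E W(\bx)\les\Theta,\qquad d(\mathcal P_t^*\operatorname{Law}\bx,\rho_s)\les\Theta e^{-ct}.
\]
Since $d\le1$, we may assume that $\|\bu_0\|_\X\le e^{t/32}$. Then $\|\bx-\bx'\|_\X\le e^{-3t/32}$. Apply Lemma \ref{LEM:attempt} conditionally on $(\bx,\bx')$, with $R=e^{t/(16\kappa)}$, so that $\omega\le e^{-t/32}$. By (ii) and (iii),
\[
d(\mathcal P_{2t}^*\delta_{\bu_0},\mathcal P_t^*\operatorname{Law}\bx)\les e^{-t/32}+\Theta e^{-t/(16\kappa)} .
\]
The triangle inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDL} N.~Barashkov, G.~Di Ges\`u, P.~Laarne, \emph{$L^2$ convergence rates for singular stochastic wave dynamics}, arXiv:2610.17815.

\bibitem{BdP} V.~Barbu, G.~Da Prato, \emph{The stochastic nonlinear damped wave equation}, Appl. Math. Optim. 46 (2002), 125--141.

\bibitem{Bor} C.~Borell, \emph{The Brunn--Minkowski inequality in Gauss space}, Invent. Math. 30 (1975), 207--216.

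\bibitem{Bou} J.~Bourgain, \emph{On random Schr\"odinger operators on $\Z^2$}, Discrete Contin. Dyn. Syst. 8 (2002), 1--15.

\bibitem{Bri} B.~Bringmann, \emph{Almost sure local well-posedness for a derivative nonlinear wave equation}, Int. Math. Res. Not. (2021), 8657--8697.

\bibitem{BOS} Z.~Brze\'zniak, M.~Ondrej\'at, J.~Seidler, \emph{Invariant measures for stochastic nonlinear beam and wave equations}, J. Differential Equations 260 (2016), 4157--4179.

\bibitem{BT} N.~Burq, N.~Tzvetkov, \emph{Probabilistic well-posedness for the cubic wave equation}, J. Eur. Math. Soc. 16 (2014), 1--30.

\bibitem{BKS} O.~Butkovsky, A.~Kulik, M.~Scheutzow, \emph{Generalized couplings and ergodic rates for SPDEs and other Markov models}, Ann. Appl. Probab. 30 (2020), 1--39.

\bibitem{DNY} Y.~Deng, A.~Nahmod, H.~Yue, \emph{Invariant Gibbs measures and global strong solutions for nonlinear Schr\"odinger equations in dimension two}, Ann. of Math. 200 (2024), 399--486.

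\bibitem{FT} J.~Forlano, L.~Tolomeo, \emph{On the unique ergodicity for a class of 2 dimensional stochastic wave equations}, Trans. Amer. Math. Soc. 377 (2024), 345--394; arXiv:2102.09075.

\bibitem{HMS} M.~Hairer, J.~Mattingly, M.~Scheutzow, \emph{Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations}, Probab. Theory Related Fields 149 (2011), 223--259.

\bibitem{Kha} C.~G.~Khatri, \emph{On certain inequalities for normal distributions and their applications to simultaneous confidence bounds}, Ann. Math. Statist. 38 (1967), 1853--1867.

\bibitem{KL} J.~Kuelbs, W.~V.~Li, \emph{Metric entropy and the small ball problem for Gaussian measures}, J. Funct. Anal. 116 (1993), 133--157.

\bibitem{KS} S.~Kuksin, A.~Shirikyan, \emph{Mathematics of two-dimensional turbulence}, Cambridge University Press, 2012.

\bibitem{LL} R.~Liu, K.~Lu, \emph{Spectral gap for the three-dimensional damped cubic wave equation with degenerate noise}, arXiv:2608.28459.

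\bibitem{Mar} D.~Martirosyan, \emph{Exponential mixing for the white-forced damped nonlinear wave equation}, Evol. Equ. Control Theory 3 (2014), 645--670.

\bibitem{NEMM} G.~Nair, R.~Evans, I.~Mareels, W.~Moran, \emph{Topological feedback entropy and nonlinear stabilization}, IEEE Trans. Automat. Control 49 (2004), 1585--1597.

\bibitem{OP} T.~Oh, O.~Pocovnicu, \emph{Probabilistic global well-posedness of the energy-critical defocusing quintic nonlinear wave equation on $\R^3$}, J. Math. Pures Appl. 105 (2016), 342--366.

\bibitem{Sid} Z.~\v Sid\'ak, \emph{Rectangular confidence regions for the means of multivariate normal distributions}, J. Amer. Statist. Assoc. 62 (1967), 626--633.

\bibitem{SX} C.~Sun, B.~Xia, \emph{Probabilistic well-posedness for supercritical wave equations with periodic boundary condition on dimension three}, Illinois J. Math. 60 (2016), 481--503.

\bibitem{Tib} R.~Tibshirani, \emph{Regression shrinkage and selection via the lasso}, J. Roy. Statist. Soc. Ser. B 58 (1996), 267--288.

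\bibitem{Tol} L.~Tolomeo, \emph{Ergodicity for the hyperbolic $P(\Phi)_2$-model}, arXiv:2310.02190.

\end{thebibliography}

\end{document}
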